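\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{question}[theorem]{Question}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A short proof of the Nguyen--Vu theorem on squares in sumsets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nguyen and Vu showed that any $n^{1/3}(\log n)^C$ distinct integers from $\{1,\dots,n\}$ have a nonempty subset whose sum is a square. We give a short proof of this result and of their more general theorem on numbers of the form $pz^2$. The proof uses no inverse theorem, no generalized arithmetic progressions and no iteration.
\end{abstract}

\maketitle

\section{Introduction}

For a finite set $A$ of integers, write $S_A$ for the set of sums of the nonempty subsets of $A$. Write $[x]$ for the set of integers between $1$ and $x$. The following question was asked by Erd\H{o}s \cite{Erdos} in 1986.

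\begin{question}
How large can $A\subset[n]$ be if no element of $S_A$ is a square?
\end{question}

Call the answer $SF(n)$. A construction of Erd\H{o}s gives $SF(n)=\Omega(n^{1/3})$.

\begin{example}
Take a prime $p\in[n^{2/3},2n^{2/3}]$ and $k=\lfloor n^{1/3}/2\rfloor$. Every nonempty subset of $\{p,2p,\dots,kp\}$ sums to a multiple of $p$ smaller than $p^2$, hence to a non-square.
\end{example}

In the other direction, the bound $O(n/\log n)$ of Alon \cite{Alon} was lowered to $n^{3/4+o(1)}$ by Lipkin \cite{Lipkin}, to $n^{2/3+o(1)}$ by Alon and Freiman \cite{AF}, and to $O(\sqrt{n\log n})$ by S\'ark\"ozy \cite{Sarkozy}. The correct exponent was reached by Nguyen and Vu \cite{NV}.

\begin{theorem}[Nguyen--Vu]\label{thm:square}
For some constant $C$, we have $SF(n)\le n^{1/3}(\log n)^C$ whenever $n\ge3$.
\end{theorem}

They derived it from a more general statement, which is the one we prove.

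\begin{theorem}[Nguyen--Vu]\label{thm:p}
Let $C$ be a suitable absolute constant and let $n$ be large enough. If $p$ is a positive integer and $A\subset[n/p]$ has at least $n^{1/3}(\log n)^C$ elements, then $S_A$ contains $pz^2$ for some positive integer $z$.
\end{theorem}

Theorem \ref{thm:square} follows on taking $p=1$. The finitely many remaining values of $n$ are absorbed into $C$, since $\log n>1$ for $n\ge 3$.

The proof in \cite{NV} builds a generalized arithmetic progression (GAP) in $S_A$ by the method of Szemer\'edi and Vu \cite{SV}. This requires Freiman's theorem, a refinement of it \cite{GT}, and a rank reduction. An iteration then removes congruence obstructions, and GAPs of rank one, balanced rank two and unbalanced rank two are handled separately. Conlon, Fox and Pham \cite{CFP2} have since shown that the GAP can be taken homogeneous, but their argument also rests on Freiman's theorem.

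None of these steps is needed here. The combinatorial half of our proof uses only counting and Parseval's identity. The number theoretic half uses Poisson summation, elementary facts, and one quoted theorem, Burgess's bound for character sums. That bound is needed only to obtain a power of $\log n$ in place of $n^{o(1)}$.

\medskip
{\it Notations.} Constants implied by $O$ and $\Omega$ are absolute unless a subscript says otherwise, and $n$ and $N$ are always assumed large. We put $e(x)=\exp(2\pi ix)$, write $\|x\|$ for the distance from $x$ to $\Z$, and write $\tau$ for the divisor function. Denominators of rational numbers are taken in lowest terms. Throughout,
\[
\ell:=2\lceil 10\log n\rceil,\qquad\text{so that}\qquad (10/9)^\ell>\ell n .
\]

\section{The main ideas}

As in the earlier work, we find a structured set inside $S_A$ and then a square inside that set. Our structured set is defined by a single inequality $\|\alpha x-\gamma\|\le\delta$.

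\begin{lemma}\label{lem:main}
Let $A\subset[n]$ with $|A|\ge n^{1/3}(\log n)^5$, and set $H:=\lfloor |A|/(320\ell^4)\rfloor$. There are positive integers $d,m$, a rational $\alpha$ with denominator $q\le m$, and reals $\gamma,\delta$ such that
\begin{equation}\label{eq:param}
m\ge H,\qquad dm\le\ell\max A,\qquad \delta\ge\max\Big(\frac{H}{4q},\frac{H^2}{m}\Big),
\end{equation}
and, with $X:=2\ell^2Hm$,
\[
S_A\supset\{dx : x\in\Z,\ X\le x\le4X,\ \|\alpha x-\gamma\|\le\delta\}.
\]
\end{lemma}

Two observations lie behind this lemma. The first is that, at a logarithmic cost, we may allow summands to be repeated (Lemma \ref{lem:repeat}). This makes the problem homogeneous from the start.

The second is that the frequencies which matter for sums of about $H$ terms are the short vectors of a lattice. Up to logarithms, two independent short vectors would generate $H^2$ large Fourier coefficients, while Parseval's identity allows only $n/H$. Since $H^3>n$, all short vectors lie on one line, and that line gives $\alpha$. This count replaces the inverse theory.

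What remains is a question about the fractional parts of $\alpha z^2$.

\begin{lemma}\label{lem:arc}
There is a constant $D$ with the following property. Let $N$ be large, let $\alpha$ be a rational with denominator $q_0$, and let $\delta>0$ satisfy
\begin{equation}\label{eq:three}
\min\big(\delta^2N,\ \delta^2q_0,\ \delta N^2/q_0\big)\ge(\log N)^D .
\end{equation}
Then for every real $\gamma$ there is an integer $z\in[N,2N]$ with $\|\alpha z^2-\gamma\|\le\delta$.
\end{lemma}

With $N^{\varepsilon}$ in place of $(\log N)^D$, this is a classical consequence of Weyl differencing, in the line of work of Vinogradov and Heilbronn (see \cite{Baker}). That version and Lemma \ref{lem:main} already give $SF(n)\le n^{1/3+o(1)}$. To lose only logarithms, we compare $\alpha z^2$ with a model attached to one rational approximation of $\alpha$, and then show that the model is well spread. The use of Poisson summation and of a divisor inequality for this purpose is taken from \cite{NV}, where Burgess's bound is also suggested as a tool for the congruence problem.

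\section{Tools from additive combinatorics}

S\'ark\"ozy \cite{Sarkozy} passed from subset sums to sums with repetition by using numbers with many disjoint representations as $a+a'$ (see \cite{CMZ} for an account). Disjoint representations with logarithmically many summands were used by Erd\H{o}s and S\'ark\"ozy \cite{ES}. We need a large set of such numbers, even when $A$ is sparse.

\begin{lemma}\label{lem:repeat}
Let $A\subset[n]$ have $k\ge2\ell$ elements. There is a set $B\subset[\ell\max A]$ with $|B|\ge k/32$ such that $S_A$ contains every nonempty sum of at most $k/(32\ell^2)$ elements of $B$, repetitions allowed.
\end{lemma}

\begin{proof}
Let $r_j(x)$ be the number of $j$-element subsets of $A$ with sum $x$. Put $f_j(x):=j!\,k^{-j}r_j(x)$ and $\rho_j:=\max_xf_j(x)$. Deleting one element from a subset shows that $(j+1)r_{j+1}(x)\le\sum_{a\in A}r_j(x-a)$, that is,
\begin{equation}\label{eq:rec}
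f_{j+1}(x)\le\frac1k\sum_{a\in A}f_j(x-a).
\end{equation}
Thus $1=\rho_0\ge\rho_1\ge\cdots$. The function $f_\ell$ is supported on $[\ell n]$ and has total mass $k(k-1)\cdots(k-\ell+1)k^{-\ell}\ge2^{-\ell}$. Hence $\rho_\ell\ge2^{-\ell}/(\ell n)>16^{-\ell/2}$, and some odd $j<\ell$ has $\rho_{j+1}\ge\rho_{j-1}/16$. Fix this $j$ and let
\[
B:=\{b : f_j(b)\ge\rho_{j-1}/32\}\subset[\ell\max A].
\]
Apply \eqref{eq:rec} at a point where $f_{j+1}$ is largest. As $f_j\le\rho_{j-1}$ everywhere, we get $\frac1{16}\le\frac{|B|}k+\frac1{32}$, so $|B|\ge k/32$.

Let $R:=\max_x r_{j-1}(x)$. Each $b\in B$ is the sum of at least $kR/(32j)$ different $j$-element subsets of $A$, and a given element of $A$ lies in at most $R$ of them. So one of these subsets avoids any prescribed set of fewer than $k/(32j)$ elements. Given at most $k/(32\ell^2)$ members of $B$, we can therefore represent them, one after another, by disjoint subsets of $A$.
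\end{proof}

The next lemma lets us keep only $\ell+1$ elements of $B$.

\begin{lemma}\label{lem:few}
Let $B\subset[\ell n]$ have largest element $b_0$. There are $b_1,\dots,b_\ell\in B$ such that at most $4b_0/|B|$ elements $\theta\in\frac1{b_0}\Z/\Z$ satisfy $\|\theta b_i\|\le1/10$ for all $i\in[\ell]$.
\end{lemma}

\begin{proof}
Call $\theta$ \emph{popular} if $\|\theta b\|\le1/10$ for at least nine tenths of the $b\in B$. Since $\cos(\pi/5)>4/5$, a popular $\theta$ has $|\sum_{b\in B}e(\theta b)|\ge|B|/2$. The elements of $B$ are distinct modulo $b_0$, so Parseval's identity shows that at most $4b_0/|B|$ values of $\theta$ are popular.

Choose $b_1,\dots,b_\ell$ independently and uniformly from $B$. The expected number of unpopular $\theta$ satisfying all $\ell$ inequalities is at most $b_0(9/10)^\ell<1$. For some choice there are none.
\end{proof}

\section{Tools from number theory}

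{\it Squares modulo $q$.} We quote the case $r=2$ of Burgess's theorem, which holds for every modulus (\cite{Burgess}; see also \cite[(1)]{HB}).

\begin{theorem}[Burgess]\label{thm:burgess}
If $\chi$ is a non-principal character modulo $q$ and $J$ is a set of $T$ consecutive integers, then $\sum_{v\in J}\chi(v)=O_\varepsilon(T^{1/2}q^{3/16+\varepsilon})$ for every $\varepsilon>0$.
\end{theorem}

\begin{lemma}\label{lem:local}
There is a constant $C_0$ with the following property. Let $(a,q)=1$, let $y$ be uniform on $[q]$, and let $U$ be independent of $y$ and uniform on a real interval of length $L\ge C_0q^{-1/2}$. Then the density of $ay^2/q+U$ modulo $1$ is everywhere $\Omega(1/\log2q)$.
\end{lemma}

\begin{proof}
Let $\nu(v)$ be the number of $y\in[q]$ with $ay^2\equiv v\pmod q$. At any point the density equals $(qL)^{-1}\sum_{v\in J}\nu(v)$ for some set $J$ of $T\ge qL/2$ consecutive integers. So we must show that this sum is $\Omega(T/\log2q)$.

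If $T\ge q$, the sum is at least $T/2$. Otherwise $q>T\ge C_0\sqrt q/2$, so by taking $C_0$ large we may assume that $q$ is large and $T\ge\sqrt q$. We have $\nu(v)\ge\sum_\chi\chi(av)$, where $\chi$ runs over the real characters modulo $q$: there is equality if $(v,q)=1$, and otherwise the right side is zero. There are at most $2\tau(q)=O_\varepsilon(q^\varepsilon)$ real characters. Summed over $J$, the principal one gives $T\varphi(q)/q+O(\tau(q))$. By Theorem \ref{thm:burgess} and $T\ge\sqrt q$, the others give $O(Tq^{-1/20})$ in total. Since $\varphi(q)/q=\Omega(1/\log2q)$, the lemma follows.
\end{proof}

{\it Small divisors.} The next inequality is of a type due to van der Corput and Landreau \cite{Landreau}. A variant appears as \cite[Lemma 6.1]{NV}.

\begin{lemma}\label{lem:div}
If $R\ge1$ and $1\le t\le R^8$, then $\tau(t)\le2^{15}\sum_{d\mid t,\,d\le R}\tau(d)^{15}$.
\end{lemma}

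\begin{proof}
Start from the prime factorization of $t$, and merge two factors whenever their product is at most $R$. At the end, each factor is prime or at most $R$. Any two factors have product greater than $R$, so there are at most $15$ of them. Now use $\tau(uv)\le\tau(u)\tau(v)$.
\end{proof}

We set $E:=2^{15}$. By the Euler product and Mertens' estimate,
\begin{equation}\label{eq:mertens}
\sum_{d\le R}\frac{\tau(d)^{15}}{d}=O\big((\log R)^E\big)\qquad(R\ge2).
\end{equation}

{\it Weyl sums.} Fix a smooth function $w$ with $\int w=1$ that is positive on $(1,2)$ and zero elsewhere. Put $Q:=10N$. For real $\theta,\beta$ and a rational $x$ with denominator $u$, define
\[
W(\theta):=\frac1N\sum_{z\in\Z}w(z/N)e(\theta z^2),\qquad
V(x,\beta):=\frac1u\sum_{y=1}^ue(xy^2)\int w(t)e(\beta N^2t^2)\,dt .
\]
The average over $y$ does not change if $u$ is replaced by a multiple. The following is the usual major arc approximation.

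\begin{lemma}\label{lem:poisson}
Let $(b,u)=1$. Then $V(b/u,\beta)=O\big((u+N^2|u\beta|)^{-1/2}\big)$. If moreover $u\le Q$ and $|u\beta|\le1/Q$, then $W(b/u+\beta)=V(b/u,\beta)+O(N^{-1/2})$.
\end{lemma}

\begin{proof}
Poisson summation in each residue class modulo $u$ gives $W(b/u+\beta)=\sum_{h\in\Z}G_hI_h$, where
\[
G_h=\frac1u\sum_{y=1}^ue\Big(\frac{by^2+hy}u\Big),\qquad I_h=\int w(t)e(\psi_h(t))\,dt,\qquad \psi_h(t)=\beta N^2t^2-\frac{hNt}u .
\]
The term $h=0$ is $V(b/u,\beta)$. The standard bound for Gauss sums is $|G_h|\le\sqrt{2/u}$, and one integration by parts gives $I_0=O(1/(1+N^2|\beta|))$. This proves the first claim.

Under the extra hypotheses, for $h\ne0$ and $t\in[1,2]$ we have $|\psi_h'(t)|\ge|h|N/(2u)\ge|\psi_h''(t)|$. Two integrations by parts give $I_h=O(u^2/(hN)^2)$. So the terms with $h\neq0$ total $O(u^{3/2}N^{-2})=O(N^{-1/2})$.
\end{proof}

On average over $j$, a single fraction serves for all the multiples $j\alpha$.

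\begin{lemma}\label{lem:average}
Let $\alpha$ be real and $N^{2/5}\le M\le N^{1/2}$. There is a reduced fraction $a/q$ with $q\le N^2$ such that, with $\beta:=\alpha-a/q$,
\[
\sum_{|j|\le M}\big|W(j\alpha)-V(ja/q,j\beta)\big|=O\big(MN^{-1/2}(\log N)^E\big).
\]
\end{lemma}

\begin{remark}
We subtract $V$, rather than bound $|W|$ as in \cite[Lemma 4.2]{NV}, because that lemma as stated in the arXiv version fails for some moduli. Take $M=N=q$ there, with $q$ the product of the odd primes up to a large bound, and no linear term. Its left side is
\[
2\sum_{m=1}^q\sqrt{q\,(m,q)}=2q^{3/2}\prod_{p\mid q}(1+p^{-1/2}-p^{-1}),
\]
which is not $O(q^{3/2}(\log q)^{O(1)})$. The author recalls, but has not been able to check, a Lean formalization of the theorem (Erd\H{o}s Problem 587) that also subtracts a complete-sum main term. No priority is claimed for this device or for this remark.
\end{remark}

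Lemmas \ref{lem:main}, \ref{lem:average} and \ref{lem:arc} are proved in Sections \ref{sec:main}, \ref{sec:average} and \ref{sec:arc}. Section \ref{sec:end} deduces Theorem \ref{thm:p}.

\section{Proof of Lemma \ref{lem:main}}\label{sec:main}

Take $B$ from Lemma \ref{lem:repeat}. Then $|B|\ge10\ell^4H\ge1600H$, and $S_A$ contains every nonempty sum of at most $10\ell^2H$ elements of $B$. The lower bound on $|A|$ gives $H^3\ge\ell n$. Take $b_0,\dots,b_\ell$ from Lemma \ref{lem:few}, and set
\[
d:=\gcd(b_0,\dots,b_\ell),\qquad m:=b_0/d,\qquad c=(c_1,\dots,c_\ell):=(b_1,\dots,b_\ell)/d .
\]
Thus $dm\le\ell\max A$ and $1\le c_i\le m$. We will work modulo $m$; reduction modulo one of the summands is a standard device (see, for example, \cite{CFP1}).

\subsection{Short vectors lie on a line}
Consider the lattice $\Gamma:=\Z^\ell+\Z\,c/m$ in $\R^\ell$, with the supremum norm $|\cdot|$. Let $G:=\frac1m\Z/\Z$. As $\gcd(m,c_1,\dots,c_\ell)=1$, the map $\theta\mapsto\theta c$ is an isomorphism from $G$ to $\Gamma/\Z^\ell$. Likewise $\theta\mapsto\theta(b_1,\dots,b_\ell)$ maps $\frac1{b_0}\Z/\Z$ onto $\Gamma/\Z^\ell$ and is $d$-to-one. Points of norm at most $1/10$ are distinct modulo $\Z^\ell$, so Lemma \ref{lem:few} gives
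\begin{equation}\label{eq:count}
\#\{v\in\Gamma:|v|\le1/10\}\le\frac{4m}{|B|}\le\frac m{400H}.
\end{equation}
The left side counts the origin, so $m\ge H$.

Suppose that $v,v'\in\Gamma$ are linearly independent and have norm at most $1/H$. The points $iv+i'v'$ with integers $0\le i,i'\le H/20$ are distinct, and they are all counted in \eqref{eq:count}. This gives $H^3<m\le\ell n$, a contradiction. Hence, if $v_0$ is a shortest nonzero vector of $\Gamma$, then
\begin{equation}\label{eq:line}
\text{every $v\in\Gamma$ with $|v|\le1/H$ is an integer multiple of $v_0$.}
\end{equation}

Choose $\alpha\in\frac1m\Z$ with $v_0\equiv\alpha c\pmod{\Z^\ell}$, let $q\le m$ be its denominator, and set $\delta:=H|v_0|/4$. Since $qv_0$ is a nonzero integer vector, $|v_0|\ge1/q$. Since more than $1/(10|v_0|)$ multiples of $v_0$ are counted in \eqref{eq:count}, $|v_0|\ge40H/m$. This proves \eqref{eq:param}.

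\subsection{Filling the Bohr set}
We now run Bogolyubov's argument (see \cite[Chapter 4]{TV}). Let $\xi_1,\dots,\xi_\ell$ be independent, each a sum of $\ell$ differences of independent uniform elements of $[H]$. Thus $|\xi_i|\le\ell H$. For any integer $y$, Fourier inversion gives
\begin{equation}\label{eq:inv}
m\,\mathbb P\Big(\sum_i\xi_ic_i\equiv y \bmod m\Big)=\sum_{\theta\in G}\phi(\theta)\cos(2\pi\theta y),
\end{equation}
where
\[
\phi(\theta):=\prod_{i=1}^\ell\Big|\frac1H\sum_{s=1}^He(s\theta c_i)\Big|^{2\ell}\ge0 .
\]
Assume that $\|\alpha y\|\le\delta$. The term $\theta=0$ in \eqref{eq:inv} is $1$. If $\|\theta c_i\|>1/H$ for some $i$, then summing the geometric series gives $\phi(\theta)\le4^{-\ell}$. For any other $\theta$, \eqref{eq:line} gives $\theta c\equiv jv_0\pmod{\Z^\ell}$ with $|j|\le1/(H|v_0|)=1/(4\delta)$. Then $\theta=j\alpha$ in $G$, so $\|\theta y\|\le1/4$ and the term is nonnegative. Altogether, \eqref{eq:inv} is at least $1-m4^{-\ell}>0$.

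Set $x_*:=\ell H\sum_ic_i$ and $\gamma:=\alpha x_*$. Let $x\in[X,4X]$ be an integer with $\|\alpha x-\gamma\|\le\delta$. Applying the last paragraph to $y=x-x_*$, we can write
\[
x=x_0m+x_1c_1+\dots+x_\ell c_\ell
\]
with integers $x_i$, where $0\le x_i\le2\ell H$ for $i\ge1$. As $0\le\sum_{i\ge1}x_ic_i\le X$, we have $0\le x_0\le4X/m=8\ell^2H$. So $dx=\sum_{i=0}^\ell x_ib_i$ is a nonempty sum of at most $10\ell^2H$ elements of $B$, and it lies in $S_A$. \qed

\section{Proof of Lemma \ref{lem:average}}\label{sec:average}

Give $\R^2$ the norm
\[
|(t,s)|:=\max\Big(\frac{|t|}{MQ},\ Q|t\alpha-s|\Big).
\]
By Dirichlet's theorem there are coprime $a,q$ with $1\le q\le Q\sqrt M\le N^2$ and $|q\alpha-a|\le1/(Q\sqrt M)$. Thus $\lambda:=|(q,a)|\le M^{-1/2}$. Let $\mathcal P$ be the set of $v=(t,s)\in\Z^2$ with $t\ge1$, $|v|\le1$ and $at\ne qs$.

\subsection{Reduction to a divisor sum}
By conjugation it is enough to treat $0\le j\le M$. Let $q_j$ be the denominator of $ja/q$. If $q_j\le Q$ and $|q_jj\beta|\le1/Q$, then the $j$th term is $O(N^{-1/2})$ by Lemma \ref{lem:poisson}. This includes $j=0$.

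Consider any other $j$. The first part of Lemma \ref{lem:poisson} gives $V(ja/q,j\beta)=O(N^{-1/2})$. By Dirichlet's theorem there is a reduced fraction $b/u$ with $u\le Q$ and $|uj\alpha-b|\le1/Q$. It differs from $ja/q$, since otherwise $j$ would be of the first kind. So $v:=(ju,b)$ lies in $\mathcal P$. Moreover $u+N^2|uj\alpha-b|\ge N|v|/10$, so the two parts of Lemma \ref{lem:poisson} give
\[
W(j\alpha)=O\big(N^{-1/2}|v|^{-1/2}\big).
\]
A point $v=(t,s)$ can arise only from a divisor $j$ of $t$. It therefore suffices to prove that
\begin{equation}\label{eq:goal}
\sum_{v=(t,s)\in\mathcal P}\tau(t)|v|^{-1/2}=O\big(M(\log N)^E\big).
\end{equation}

\subsection{Counting lattice points}
Let $0<\kappa\le1$ and let $d\le\sqrt M$ be a positive integer. We claim that at most $12\kappa M/d$ points $v=(t,s)\in\mathcal P$ have $|v|\le\kappa$ and $d\mid t$.

Put $g:=(d,q)$. For such a point,
\[
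\Delta:=at-qs=q(t\alpha-s)-t(q\alpha-a)
\]
is a nonzero multiple of $g$ with $|\Delta|\le2M\kappa\lambda$. So $\Delta$ takes at most $4M\kappa\lambda/g$ values. Two such points with the same $\Delta$ differ by $i(q,a)$, where $i$ is a multiple of $d/g$ and $|i|\lambda\le2\kappa$. So each value is taken at most $1+2\kappa g/(d\lambda)$ times. The total is at most $4M\kappa\lambda+8M\kappa^2/d$, and the claim follows from $\lambda\le1/d$.

Summing the claim over $\kappa=1,\frac12,\frac14,\dots$ gives
\[
\sum_{v\in\mathcal P,\ d\mid t}|v|^{-1/2}=O(M/d)\qquad(d\le\sqrt M).
\]
Every point of $\mathcal P$ has $t\le MQ\le M^4$. By Lemma \ref{lem:div} with $R=\sqrt M$, the left side of \eqref{eq:goal} is $O\big(M\sum_{d\le\sqrt M}\tau(d)^{15}/d\big)$. Now \eqref{eq:mertens} gives \eqref{eq:goal}. \qed

\section{Proof of Lemma \ref{lem:arc}}\label{sec:arc}

Set
\[
D:=2E+8,\qquad r:=\lceil\log N\rceil,\qquad \eta:=\delta/r,\qquad M:=N^{1/2}(\log N)^{-E-2}.
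\]
The first condition in \eqref{eq:three} gives $\eta\ge1/M$. Take $a/q$ and $\beta$ from Lemma \ref{lem:average}.

\subsection{Comparison with the model}
Let $U_1,\dots,U_r$ be independent and uniform on $[-\eta,\eta]$, and let $F$ be the density of their sum modulo $1$. It is even and continuous, and it vanishes when $\|x\|>\delta$. Its Fourier coefficients satisfy $|\widehat F(j)|\le\min(1,|2\pi j\eta|^{-r})$. Hence
\begin{equation}\label{eq:tail}
\sum_{|j|>M}|\widehat F(j)|=O\big(M(2\pi)^{-r}\big)=O(N^{-1/2}).
\end{equation}
Expanding $F$ in its Fourier series, we have
\begin{align*}
\Sigma&:=\frac1N\sum_zw(z/N)F(\gamma-\alpha z^2)=\sum_j\widehat F(j)e(-j\gamma)W(j\alpha),\\
\Sigma^*&:=\frac1q\sum_{y=1}^q\int w(t)F\Big(\gamma-\frac{ay^2}q-\beta N^2t^2\Big)dt=\sum_j\widehat F(j)e(-j\gamma)V(ja/q,j\beta).
\end{align*}
It is enough to show that $\Sigma>0$. Since $W$ and $V$ are $O(1)$, Lemma \ref{lem:average} and \eqref{eq:tail} give $\Sigma-\Sigma^*=O((\log N)^{-2})$. So it suffices to prove that $\Sigma^*=\Omega(1/\log N)$.

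\subsection{The model is well spread}
We first check that
\begin{equation}\label{eq:spread}
\max(\eta,|\beta|N^2)\ge C_0q^{-1/2}.
\end{equation}
If $\beta=0$, then $q=q_0$ and $\eta^2q=\delta^2q_0/r^2\ge C_0^2$ by \eqref{eq:three}. If $\beta\ne0$, then $|\beta|\ge1/(qq_0)$, so $\eta\cdot|\beta|N^2\cdot q\ge\delta N^2/(rq_0)\ge C_0^2$, again by \eqref{eq:three}. Either way \eqref{eq:spread} holds.

Now $\Sigma^*$ is the value at $\gamma$ of the continuous density, modulo $1$, of
\[
ay^2/q+\beta N^2t^2+U_1+\dots+U_r ,
\]
where $y$ is uniform on $[q]$, $t$ has density $w$, and all the variables are independent. The variable $U_1$ is uniform on an interval of length $2\eta$. The density of $t^2$ is $\Omega(1)$ on $[2,3]$. So, when $\beta\ne0$, the law of $\beta N^2t^2$ dominates a fixed positive multiple of the uniform law on an interval of length $|\beta|N^2$.

By \eqref{eq:spread} and Lemma \ref{lem:local}, at least one of $ay^2/q+U_1$ and $ay^2/q+\beta N^2t^2$ has density $\Omega(1/\log N)$ everywhere modulo $1$. Adding the remaining independent variables preserves this lower bound. Hence $\Sigma^*=\Omega(1/\log N)$. \qed

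\section{Proof of Theorem \ref{thm:p}}\label{sec:end}

Take $C:=D$ and apply Lemma \ref{lem:main} to $A$. Put $P:=pd$ and $K:=H^3/(Pm)$. Since $Pm\le p\ell\max A\le\ell n$, we have $K=\Omega((\log n)^{3C-13})$. In particular $K\ge4(2\log n)^D$.

Let $N:=\sqrt{X/P}$. Then
\[
n^4\ge X\ge N^2\ge\frac{Hm}P=\frac{Km^2}{H^2}\ge K .
\]
So $N$ is large and $K/4\ge(\log N)^D$. The denominator $q_0$ of $P\alpha$ satisfies $q/P\le q_0\le m$. By \eqref{eq:param},
\begin{align*}
\delta^2N&\ge\frac{H^4}{m^2}\Big(\frac{Hm}P\Big)^{1/2}\ge K^{3/2},\\
\delta^2q_0&\ge\frac H{4q}\cdot\frac{H^2}m\cdot\frac qP=\frac K4,\\
\frac{\delta N^2}{q_0}&\ge\frac{H^2}m\cdot\frac{Hm}P\cdot\frac1m=K .
\end{align*}
Lemma \ref{lem:arc}, applied to $P\alpha$, gives an integer $z\in[N,2N]$ with $\|\alpha Pz^2-\gamma\|\le\delta$. The integer $x:=Pz^2$ lies in $[X,4X]$. By Lemma \ref{lem:main}, $S_A$ contains $dx=p(dz)^2$. \qed

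\end{document}
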